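\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fA}{\mathfrak A}
\newcommand{\Fi}{\mathcal F^{-1}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\comb}{\mathrm{III}}
\newcommand{\dirac}{\boldsymbol\delta}
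\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Sharp criteria for structured Banach frame decompositions]{Sharp criteria for structured Banach frame decompositions of decomposition spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when the generalized shift-invariant system generated by a prototype $\gamma$ is a Banach frame or an atomic decomposition for a decomposition space $\cD(\cQ,L^p,\ell^q_w)$, where $0<p,q\le\infty$. The known general criteria require much more smoothness of $\gamma$ than the space itself does. We replace them by a Tauberian condition and the requirement that a matrix of Wiener amalgam norms be bounded with vanishing tails. The new criterion follows from the known ones, admits discontinuous prototypes and irregular sampling, and extends the invertibility of the frame operator to the quasi-Banach range. For Banach frames with $p\le1$, boundedness of the matrix is necessary. This gives a complete description of the wavelets whose sufficiently dense samplings are all Banach frames for $\dot B^s_{p,q}$, $p\le 1$.

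The tail condition cannot be omitted. We construct a window in $C_c^\infty(\R^2)$ that meets all other conditions on a weighted modulation space, but generates a Banach frame for no lattice step $\delta>0$. For $1<p,q<\infty$, however, the tail condition can be omitted if each frequency channel may use its own step $\delta_j=\delta+O(\delta^2)$. Under a Schur condition the same holds for Banach frames and all $p,q$.
\end{abstract}

\maketitle

\section{Introduction}

We begin with the criterion that is to be improved and a summary of our results. After that we fix the setting and outline the paper.

\subsection{Motivation and relation to earlier results}

Let $\cQ=(Q_j)_{j\in I}$ be a frequency covering with $Q_j=S_jQ$ and $S_j\xi=T_j\xi+b_j$. The \textbf{decomposition space} $\cD=\cD(\cQ,L^p,\ell^q_w)$ is defined like a Besov space, with $\cQ$ in place of the dyadic covering. A \textbf{prototype} $\gamma$ generates the functions
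\[
\gamma_{j,\lambda}(x)=|\det T_j|^{1/2}e^{2\pi\mathrm i b_j\cdot x}\gamma(T_j^Tx-\lambda).
\]
Gabor, wavelet and shearlet systems are of this form. Put $r=\min\{1,p\}$ and $\tau=\min\{1,p,q\}$, fix an integer $N>d/r$, and let
\begin{equation}\label{eq:M}
\begin{aligned}
I_{j,i}(\gamma)&=|\det T_i|^{-1}\int_{Q_i}\max_{|\alpha|\le N}|(\partial^\alpha\widehat\gamma)(S_j^{-1}\xi)|\,d\xi,\\
M_{j,i}(\gamma)&=\Big[\frac{w_j}{w_i}\,(1+\|T_j^{-1}T_i\|)^{N+d/r}\,I_{j,i}(\gamma)\Big]^\tau.
\end{aligned}
\end{equation}
A nonnegative matrix is a \textbf{Schur matrix} if its row and column sums are bounded. Voigtlaender \cite[Corollary 6.6]{V} proved that $(\gamma_{j,\lambda})_{j\in I,\lambda\in\delta\Z^d}$ is a Banach frame for $\cD$ for all small $\delta$ under the following conditions:
\begin{itemize}
\item $\gamma\in L^1$, and $\widehat\gamma$ is smooth with polynomially bounded derivatives and has no zero on $\overline Q$;
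\item $\gamma\in C^1$ and $\nabla\gamma\in L^1\cap L^\infty$;
\item $M(\gamma),M(\partial_1\gamma),\dots,M(\partial_d\gamma)$ are Schur matrices.
\end{itemize}
The companion result for atomic decompositions \cite[Corollary 6.7]{V} requires a factorization of $\gamma$ as a convolution with one $C^1$ factor. These criteria underlie later work on shearlet, wave packet and anisotropic Besov spaces \cite{VP,BV,By}.

Romero, van Velthoven and Voigtlaender \cite{RVV} showed that even the frame operator is invertible on $\cD$ if $p,q\ge1$. They assume Calder\'on's condition and stronger decay of $\widehat\gamma$, and they expect an extension to the quasi-Banach range. All these criteria demand smoothness of $\gamma$ even if $\cD=L^2$. Much larger ranges of spaces are known for particular oversampled spline wavelets \cite{GSU,H}.

The best conceivable statement would assume only that the coefficients are under control:
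\begin{itemize}
\item[$(\star)$] \emph{If $\widehat\gamma$ has no zero on $\overline Q$ and the coefficient map is bounded for every $\delta$, then the system is a Banach frame for all small $\delta$.}
\end{itemize}
We disprove $(\star)$ and prove two substitutes for it. They are stated in terms of two matrices $A(\gamma)$ and $B(\gamma)$, whose entries are Wiener amalgam norms of frequency pieces of $\gamma$, and a Tauberian condition (T), which is weaker than the absence of zeros on $\overline Q$; see Definitions \ref{def:AB} and \ref{def:T}.

\begin{thm*}[see Theorems \ref{thm:main}, \ref{thm:nec}, \ref{thm:counter} and \ref{thm:pert}]
Let $0<p,q\le\infty$.
\begin{enumerate}
\item Assume {\rm(T)}. If $A(\gamma)$ is bounded with vanishing tails, then every sufficiently dense sampling, regular or not, gives a Banach frame. The same holds for $B(\gamma)$ and atomic decompositions. If both hypotheses and \eqref{eq:diag} hold, the frame operator is invertible on $\cD$.
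\item If $p\le1$, the first conclusion of {\rm(1)} forces $A(\gamma)$ to be bounded.
\item There is a counterexample to $(\star)$ with $\gamma\in C_c^\infty(\R^2)$ in which $M(\gamma)$ is a Schur matrix and no $\delta>0$ gives a Banach frame.
\item Assume {\rm(T)}. Suppose that $M(\gamma)$ is a Schur matrix, or merely that $A(\gamma)$ is bounded and $1<p,q<\infty$. Then for all small $\delta$ there are steps $\delta_j=\delta+O(\delta^2)$ such that $(\gamma_{j,\lambda})_{j\in I,\lambda\in\delta_j\Z^d}$ is a Banach frame.
\end{enumerate}
\end{thm*}

The hypotheses of \cite{V} and of \cite[Theorem 1.1]{RVV} imply the corresponding ones in (1). Parts (3) and (4) identify the role of the matrices $M(\partial_k\gamma)$ in \cite{V}: they cannot be deleted for a common step, and they can be deleted for slightly varying steps.

For wavelets, (1) and (2) combine to an equivalence. For example, let $p\le1$ and let $0\ne\psi\in L^1(\R)$ have compact support. Then all sufficiently dense samplings give Banach frames for $\dot B^s_{p,q}(\R)$ if and only if $\psi$ has more than $s$ vanishing moments and $\psi\in B^{1/p-1-s}_{\infty,\min\{p,q\}}$.

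\subsection{Notation and standing assumptions}

We write $e_\xi(x)=e^{2\pi\mathrm i\xi\cdot x}$, $\widehat f(\xi)=\int fe_{-\xi}$, $m(D)f=\Fi(m\widehat f\,)$ and $f^\dagger(x)=\overline{f(-x)}$. The \textbf{spectrum} of $f$ is the support of $\widehat f$. Besides $r$ and $\tau$ we use $\tilde p=\max\{1,p\}$ and its conjugate exponent $p'$; thus $p'=\infty$ for $p\le1$. The \textbf{Wiener amalgam norms} are
\[
\|f\|_{a,b}=\big\|\big(\|f\|_{L^a(n+[0,1)^d)}\big)_{n\in\Z^d}\big\|_{\ell^b}.
\]
They increase with $a$, and $\|f\|_{p,p}=\|f\|_p$. For $a=1$ we admit measures, with the total variation as local norm. Two standard facts will be used throughout:
\begin{align}
\|f*g\|_{c,p}&\lesssim\|f\|_{a,r}\|g\|_{b,p}&&\text{if }a,b,c\in[1,\infty],\ \tfrac1a+\tfrac1b=1+\tfrac1c,\label{eq:Y}\\
\|f\|_{\infty,p}&\lesssim_R\|f\|_p&&\text{if the spectrum of $f$ lies in a ball of radius }R.\label{eq:PP}
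\end{align}
The first is Young's inequality on pairs of cubes, followed by $\ell^r*\ell^p\subset\ell^p$. The second is the Plancherel--P\'olya inequality \cite[Theorem 2.17]{V}.

\begin{assumption}\label{ass}
The sets $Q_i=S_iQ_i'$, $i\in I$, have as their union an open set $\cO\subset\R^d$. Here $I$ is countable, and the $Q_i'$ come from a finite list of nonempty bounded open sets.
\begin{enumerate}
\item With $i^*=\{l:Q_l\cap Q_i\ne\emptyset\}$, the quantities $|i^*|$, $\|T_i^{-1}T_l\|$ and $w_i/w_l$ are bounded for $i\in I$ and $l\in i^*$.
\item There are real $\varphi_i\in C_c^\infty(Q_i)$ with $\sum_i\varphi_i=1$ on $\cO$ such that $(\varphi_i\circ S_i)_i$ is bounded in every $C^k$.
\item The prototypes $\gamma=(\gamma_j)_{j\in I}$ come from a finite list of functions in $L^1$, and $\chi(D)\gamma_j\in L^r$ for all $\chi\in C_c^\infty(\R^d)$.
\end{enumerate}
\end{assumption}

The last requirement is automatic if $p\ge1$, if $\gamma_j$ has compact support, or if $\widehat{\gamma_j}\in C^N$. In $\gamma_{j,\lambda}$ and in \eqref{eq:M} we now read $\gamma_j$ for $\gamma$. We put
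\[
m_j=\widehat{\gamma_j}\circ S_j^{-1},\qquad\varphi_i^*=\sum_{l\in i^*}\varphi_l,\qquad f_i=\varphi_i^*(D)f .
\]
Note that $\varphi_i^*=1$ on $Q_i$. The space $\cD$ consists of all $f$ such that $\widehat f$ is a distribution on $\cO$ and $\|f\|_\cD=\|(w_i\|\varphi_i(D)f\|_p)_i\|_{\ell^q}<\infty$. It is complete \cite[Lemma 5.5]{V}, and $\|\cdot\|_\cD^\tau$ is subadditive. Hence an operator at distance less than $1$ from the identity is invertible. Also $\|(w_i\|f_i\|_p)_i\|_{\ell^q}\lesssim\|f\|_\cD$.

A family $\Lambda=(\Lambda_j)_{j\in I}$ of subsets of $\R^d$ is a \textbf{$\delta$-sampling} if $\Lambda_j+[-\delta,\delta]^d=\R^d$ for all $j$ and the number of points of $\Lambda_j$ in a unit cube is bounded, uniformly in $j$ and the cube. We write $\Psi_\Lambda=(\gamma_{j,\lambda})_{j\in I,\lambda\in\Lambda_j}$. The \textbf{coefficient space} $\cC$ has the quasi-norm
\[
\|c\|_\cC=\big\|\big(w_j|\det T_j|^{1/2-1/p}\|(c_{j,\lambda})_{\lambda\in\Lambda_j}\|_{\ell^p}\big)_j\big\|_{\ell^q}.
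\]
We call $\Psi_\Lambda$ a \textbf{Banach frame} if the coefficient map $f\mapsto(\langle f,\gamma_{j,\lambda}\rangle)$ is bounded from $\cD$ to $\cC$ and has a bounded linear left inverse. Here $\langle f,g\rangle=\sum_i\int\varphi_i(D)f\cdot\overline g$. We call it an \textbf{atomic decomposition} if the synthesis map $c\mapsto\sum_j\sum_\lambda c_{j,\lambda}\gamma_{j,\lambda}$ is bounded from $\cC$ to $\cD$ and has a bounded linear right inverse. The outer sum is tested against $\Fi C_c^\infty(\cO)$.

For $\Lambda_j=\delta\Z^d$ these are the notions of \cite{V}, up to unimodular factors and, for Banach frames, the substitution $\gamma\mapsto\gamma^\dagger$. None of our hypotheses is affected by this substitution.

\subsection{Structure of the paper}

Sections \ref{sec:semi} and \ref{sec:disc} prove the new criterion, and Section \ref{sec:simple} derives its hypotheses from the known ones. Section \ref{sec:nec} treats necessity. The counterexample and the perturbed lattices are the subject of Sections \ref{sec:counter} and \ref{sec:pert}. Section \ref{sec:besov} specializes to wavelets.

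\subsection*{Origin of the ideas}

The passage through semi-discrete transforms and the use of amalgam norms adapted to each $Q_j$ follow \cite{V}. Irregular sampling by oscillation estimates comes from coorbit theory \cite{FG}; see \cite{VV} for the quasi-Banach case. Approximation by bandlimited systems is used in \cite{NR}, and the comparison of the frame operator with a Fourier multiplier in \cite{RVV}. Lemma \ref{lem:wiener} is a uniform version of Newman's proof of Wiener's lemma \cite{N}. Section \ref{sec:pert} uses Gagliardo's converse of Schur's test \cite{G} and the rounding method of Beck and Fiala \cite{BF}. Averaging over dilations to suppress aliasing occurs, in a different setting, in \cite{BL}.

\subsection*{A comment on constants and scope}

Implied constants may depend on $d,p,q$ and the data in Assumption \ref{ass}. Unlike \cite{V,RVV}, we do not compute an explicit threshold for $\delta$, and we do not treat the spatial weights that are also allowed in \cite{V}. For $p>1$ we do not claim that boundedness of $A(\gamma)$ is necessary.

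\section{Semi-discrete analysis and synthesis}\label{sec:semi}

\subsection{The hypotheses}

We measure the distance between indices by
\[
\varrho(j,i)=\|T_j^{-1}T_i\|+\|T_i^{-1}T_j\|+|S_j^{-1}b_i|+|S_i^{-1}b_j|+w_j/w_i+w_i/w_j .
\]
It is bounded for $j\in i^*$, and $\varrho(j,l)\lesssim\varrho(j,i)\varrho(i,l)$. The number of $j$ with $\varrho(j,i)\le R$ is bounded uniformly in $i$. Indeed, the corresponding sets $S_i^{-1}Q_j$ have measure $\gtrsim R^{-d}$, have bounded overlap, and lie in a ball of radius $\lesssim R$.

For a nonnegative matrix $K$, let $\tn K$ be the best constant in
\[
\Big\|\Big(\Big[\sum_i(K_{j,i}|c_i|)^r\Big]^{1/r}\Big)_j\Big\|_{\ell^q}\le\tn K\,\|c\|_{\ell^q}.
\]
We call $K$ \textbf{bounded} if $\tn K<\infty$, and \textbf{band-dominated} if moreover $\tn{K1_{\varrho>R}}\to0$ as $R\to\infty$. By Schur's test \cite[Lemma 6.2]{V}, $\tn K^\tau$ is at most the supremum of the row and column sums of $(K_{j,i}^\tau)$.

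Fix a real $\chi\in C_c^\infty(\R^d)$ with $\chi=1$ on the unit ball, and put $\rho_R=\Fi[\chi(\cdot/R)]$. Then $\|\rho_R\|_{1,r}\lesssim1$ for $R\ge1$.

\begin{defn}\label{def:AB}
For any family $\gamma=(\gamma_j)$ in $L^1$, let $h_{j,i}=h_{j,i}(\gamma)=(\varphi_i\circ S_j)(D)\gamma_j$ and $\Delta_{j,i}=|\det T_j^{-1}T_i|$. Define
\[
A_{j,i}(\gamma)=\frac{w_j}{w_i}\,\Delta_{j,i}^{1/r-1}\,\|h_{j,i}\|_{p',r},\qquad
B_{i,j}(\gamma)=\frac{w_i}{w_j}\,\|h_{j,i}\|_{\tilde p,r}.
\]
We say that $A(\gamma)$ has \textbf{vanishing tails} if it is bounded and $\tn{A(\gamma-\rho_R*\gamma)}\to0$ as $R\to\infty$, and likewise for $B(\gamma)$.
\end{defn}

\begin{rem*}
By \eqref{eq:Y}, $A_{j,i}(\gamma-\rho_R*\gamma)\lesssim A_{j,i}(\gamma)$, and the left side is zero if $S_j^{-1}Q_i\subset B_R(0)$. Hence a band-dominated $A(\gamma)$ has vanishing tails. The same applies to $B(\gamma)$.
\end{rem*}

\begin{defn}\label{def:T}
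The prototypes satisfy the \textbf{Tauberian condition} (T) if, for some $R$,
\[
\inf_{i\in I}\ \inf_{\xi\in Q_i}\ \sum_{j:\,\varrho(j,i)\le R}|m_j(\xi)|^2>0 .
\]
\end{defn}

If each $\widehat{\gamma_i}$ has no zero on $\overline{Q_i'}$, the term $j=i$ alone gives (T).

\subsection{Boundedness}

Let $U_jf=(e_{-b_j}f)\circ T_j^{-T}$ and $u_j=w_j|\det T_j|^{-1/p}$. Then
\[
U_j\,m(D)=(m\circ S_j)(D)\,U_j,\qquad u_j\|U_jf\|_p=w_j\|f\|_p .
\]
Let $X$ be the space of families $F=(F_j)$ of continuous functions with $\|(u_j\|F_j\|_{\infty,p})_j\|_{\ell^q}<\infty$. Let $Y\supset X$ be the space of families $\mu=(\mu_j)$ of measures with $\|(u_j\|\mu_j\|_{1,p})_j\|_{\ell^q}<\infty$. Define
\[
\cA_\gamma f=\Big(\sum_i\gamma_j*U_j\varphi_i(D)f\Big)_j,\qquad\cB_\gamma\mu=\sum_jU_j^{-1}(\gamma_j*\mu_j).
\]

\begin{lem}\label{lem:bdd}
For any family $\gamma$ in $L^1$ we have $\|\cA_\gamma\|_{\cD\to X}\lesssim\tn{A(\gamma)}$ and $\|\cB_\gamma\|_{Y\to\cD}\lesssim\tn{B(\gamma)}$, with constants independent of $\gamma$.
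\end{lem}

\begin{proof}
Write $h=h_{j,i}$, $P=T_j^{-1}T_i$, $\Delta=\Delta_{j,i}$ and $F=U_jf_i$, so that $\gamma_j*U_j\varphi_i(D)f=h*F$. We claim that
\begin{equation}\label{eq:block}
u_j\|\gamma_j*U_j\varphi_i(D)f\|_{\infty,p}\lesssim A_{j,i}(\gamma)\,w_i\|f_i\|_p .
\end{equation}
For $p\ge1$ this is \eqref{eq:Y}. Let $p<1$. The spectra of $h$ and $F$ lie in $S_j^{-1}S_iB_C(0)$ for a fixed $C$. With $a=1/(3C)$, Poisson's formula therefore gives
\[
h*F=a^d\Delta^{-1}\sum_{y\in aP^{-T}\Z^d}F(y)\,h(\cdot-y).
\]
By \eqref{eq:PP} for $F\circ P^{-T}$, we have $\sum_y|F(y)|^p\lesssim\Delta\|F\|_p^p$. Thus $\|h*F\|_{\infty,p}^p\lesssim\Delta^{1-p}\|h\|_{\infty,p}^p\|F\|_p^p$, which is \eqref{eq:block}. Summing the $r$-th powers over $i$ gives uniform convergence of the series and the first assertion.

For the second assertion, \eqref{eq:Y} yields
\[
w_i\|\varphi_i(D)U_j^{-1}(\gamma_j*\mu_j)\|_p\le\frac{w_i}{w_j}\,u_j\|h*\mu_j\|_{\tilde p,p}\lesssim B_{i,j}(\gamma)\,u_j\|\mu_j\|_{1,p}.
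\]
Sum the $r$-th powers over $j$. For fixed $i$ the series also converges absolutely in $L^\infty$, by \eqref{eq:PP}. A compact subset of $\cO$ meets only finitely many $Q_i$, so $\cB_\gamma\mu$ is well defined and obeys the stated bound.
\end{proof}

The discrete maps factor through these operators:
\begin{equation}\label{eq:factor}
\langle f,\gamma_{j,\lambda}\rangle=|\det T_j|^{-1/2}(\cA_{\gamma^\dagger}f)_j(\lambda),\qquad
\sum_{j,\lambda}c_{j,\lambda}\gamma_{j,\lambda}=\cB_\gamma\Big(|\det T_j|^{1/2}\sum_\lambda c_{j,\lambda}\dirac_\lambda\Big)_j ,
\end{equation}
where $\dirac_\lambda$ is the Dirac measure. Also $A(\gamma^\dagger)=A(\gamma)$. So for every sampling, the coefficient map is bounded if $A(\gamma)$ is, and the synthesis map is bounded if $B(\gamma)$ is. If $A(\alpha)$ and $B(\beta)$ are bounded, inserting the definitions gives
\begin{equation}\label{eq:comp}
\varphi_i(D)\cB_\beta\cA_\alpha f=\sum_j\Fi\big[\varphi_i\cdot(\widehat{\alpha_j}\widehat{\beta_j})\circ S_j^{-1}\big]*f_i .
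\end{equation}

\subsection{A reproducing formula}

Let $\fA$ be the complete algebra of functions $m$ with $\|m\|_\fA=\|\Fi m\|_{1,r}<\infty$. We have $\|m\|_\infty\le\|m\|_\fA$ and $\|mm'\|_\fA\le C_0\|m\|_\fA\|m'\|_\fA$. For $m$ supported in a fixed ball, $\|m\|_\fA\lesssim\|m\|_{C^N}$. Composition with maps from a compact subset of the affine group is uniformly bounded on $\fA$.

A bounded family in $\fA$ is \textbf{almost smooth} if, for every $\varepsilon>0$, it lies within $\fA$-distance $\varepsilon$ of a family that is bounded in $C^N$. Sums, products, conjugates and uniform limits of such families are almost smooth. For each $R$, the family
\begin{equation}\label{eq:near}
(\varphi_i^*m_j)\circ S_i,\qquad\varrho(j,i)\le R,
\end{equation}
is almost smooth. To see this, note that the maps $S_j^{-1}S_i$ lie in a compact set. We may therefore replace $\gamma_j$ by $\rho_{R'}*\gamma_j$ with a large fixed $R'$. These finitely many functions have finite norm $\|\cdot\|_{1,r}$, and truncating them to a large cube gives the required approximation.

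\begin{lem}\label{lem:wiener}
If $(t_i)$ is almost smooth and $|t_i|\ge c>0$ on $Q_i'$, then $\sup_i\|(\varphi_i\circ S_i)/t_i\|_\fA<\infty$.
\end{lem}

\begin{proof}
We may assume $C_0\ge1$. Write $t_i=s_i-\eta_i$, where $(s_i)$ is bounded in $C^N$ and $\|\eta_i\|_\fA\le c/(4C_0)$. Then $|s_i|\ge c/2$ on $Q_i'$, and
\[
(\varphi_i\circ S_i)/t_i=\sum_{n\ge0}\eta_i^n\,(\varphi_i\circ S_i)s_i^{-n-1}.
\]
The $C^N$ norm of $(\varphi_i\circ S_i)s_i^{-n-1}$ is $\lesssim(n+1)^N(2/c)^n$. So the $n$-th term has $\fA$-norm $\lesssim(n+1)^N2^{-n}$, and the $r$-th powers of these norms are summable.
\end{proof}

\begin{lem}\label{lem:dual}
Assume {\rm(T)}. There is a family $\theta$ in $L^1$, with spectra in a fixed ball, such that $A(\theta)$ and $B(\theta)$ have vanishing tails and
\[
\cB_\theta\cA_\gamma=\id\ \text{ if $A(\gamma)$ is bounded},\qquad
\cB_\gamma\cA_\theta=\id\ \text{ if $B(\gamma)$ is bounded}.
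\]
\end{lem}

\begin{proof}
With $R$ from (T), let $G_i=\sum_{\varrho(j,i)\le R}|\varphi_i^*m_j|^2$ and
\[
\widehat{\theta_j}=\sum_{i:\,\varrho(j,i)\le R}\Big(\frac{\varphi_i}{G_i}\cdot\varphi_i^*\overline{m_j}\Big)\circ S_j .
\]
By \eqref{eq:near} and Lemma \ref{lem:wiener}, these functions are bounded in $\fA$. They are supported in a fixed ball. The function $h_{j,l}(\theta)$ vanishes unless $l\in i^*$ for an index $i$ in the sum, hence unless $\varrho(j,l)\le R'$ for a fixed $R'$. In that case $\|h_{j,l}(\theta)\|_{\infty,r}\lesssim1$ by \eqref{eq:PP}. So $A(\theta)$ and $B(\theta)$ have bounded entries supported in a band, and are band-dominated. Finally, $\sum_j(\widehat{\theta_j}\circ S_j^{-1})m_j=\sum_i\varphi_i=1$ on $\cO$, with locally finite sums. Now apply \eqref{eq:comp}.
\end{proof}

\section{Fully discrete Banach frames and atomic decompositions}\label{sec:disc}

Let $\Lambda$ be a $\delta$-sampling with $\delta\le1$. For each $j$, partition $\R^d$ into Borel sets $V_{j,\lambda}\subset\lambda+[-\delta,\delta]^d$, $\lambda\in\Lambda_j$. For a lattice $\delta_j\Z^d$ we take $V_{j,\lambda}=\lambda+[0,\delta_j)^d$. The \textbf{quadrature operator}
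\[
EF=\Big(\sum_{\lambda\in\Lambda_j}|V_{j,\lambda}|\,F_j(\lambda)\,\dirac_\lambda\Big)_j
\]
maps $X$ to $Y$, with a bound that depends only on $d$ and $p$.

\begin{lem}\label{lem:quad}
If $A(\alpha)$ and $B(\beta)$ have vanishing tails, then $\|\cB_\beta(E-\id)\cA_\alpha\|_{\cD\to\cD}\to0$ as $\delta\to0$, uniformly over all $\delta$-samplings.
\end{lem}

\begin{proof}
Let $\Pi$ be componentwise convolution with $\rho_R$. It is bounded on $X$ and $Y$, uniformly in $R\ge1$. We have
\[
\cB_\beta(E-\id)\cA_\alpha=\cB_{\beta-\rho_R*\beta}(E-\id)\cA_\alpha+\cB_\beta\Pi(E-\id)\cA_{\alpha-\rho_R*\alpha}+\cB_\beta\Pi(E-\id)\Pi\cA_\alpha .
\]
By Lemma \ref{lem:bdd}, the first two terms are small for large $R$, uniformly in $\Lambda$. It remains to show $\|\Pi(E-\id)\Pi\|_{X\to Y}\lesssim_R\delta$. With $H=\rho_R*F_j$, the $j$-th component of $\Pi(E-\id)\Pi F$ at $x$ is
\[
\sum_\lambda\int_{V_{j,\lambda}}\big[\rho_R(x-\lambda)H(\lambda)-\rho_R(x-y)H(y)\big]\,dy .
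\]
Let $\Phi(x)=(1+|x|)^{-N}$. By the mean value theorem, the integrand is $O_R\big(\delta\,\Phi(x-y)(\Phi*|F_j|)(y)\big)$. So the component is $O_R(\delta\,\Phi*\Phi*|F_j|)$. Since $\|\Phi\|_{1,r}<\infty$, the claim follows from \eqref{eq:Y}.
\end{proof}

\begin{thm}\label{thm:main}
Let $0<p,q\le\infty$. In each of the following cases there is $\delta_0>0$ such that the conclusion holds for every $\delta_0$-sampling $\Lambda$, and in particular for $\Lambda_j=\delta\Z^d$ with $\delta\le\delta_0$.
\begin{enumerate}
\item[(a)] If {\rm(T)} holds and $A(\gamma)$ has vanishing tails, then $\Psi_\Lambda$ is a Banach frame for $\cD$.
\item[(b)] If {\rm(T)} holds and $B(\gamma)$ has vanishing tails, then $\Psi_\Lambda$ is an atomic decomposition of $\cD$.
\item[(c)] Suppose that both matrices have vanishing tails and that
\begin{equation}\label{eq:diag}
\lim_{R\to\infty}\ \sup_i\sum_{j:\,\varrho(j,i)>R}\big(A_{j,i}(\gamma)B_{i,j}(\gamma)\big)^r=0 .
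\end{equation}
Then {\rm(T)} is equivalent to Calder\'on's condition $\inf_\cO\sum_j|m_j|^2>0$. If it holds, the frame operator $f\mapsto\sum_{j,\lambda}|V_{j,\lambda}|\langle f,\gamma_{j,\lambda}\rangle\gamma_{j,\lambda}$ is bounded and invertible on $\cD$.
\end{enumerate}
\end{thm}

\begin{rem*}
The sum in \eqref{eq:diag} is a diagonal entry of a matrix product, and is at most $\tn{B}^r\tn{A1_{\varrho>R}}^r$. So all tail conditions in the theorem hold if $A(\gamma)$ and $B(\gamma)$ are band-dominated.
\end{rem*}

\begin{proof}
(a) Let $\theta$ be given by Lemma \ref{lem:dual} for $\gamma^\dagger$. By Lemma \ref{lem:quad}, the operator $\cB_\theta E\cA_{\gamma^\dagger}$ is close to the identity for small $\delta_0$, hence invertible. By \eqref{eq:factor}, it is the coefficient map followed by a bounded linear map $\cC\to\cD$. This gives a left inverse.

(b) With $\theta$ chosen for $\gamma$, the operator $\cB_\gamma E\cA_\theta$ is invertible for the same reason. It is a bounded linear map $\cD\to\cC$ followed by the synthesis map.

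(c) Let $G=\sum_j|m_j|^2$ and $l,l'\in i^*$. The inverse Fourier transform of $(\varphi_l\varphi_{l'}|m_j|^2)\circ S_j$ is $h_{j,l}*h_{j,l'}^\dagger$. Replacing $S_j$ by $S_i$ multiplies its $L^r$ norm by $\Delta_{j,i}^{1/r-1}$ and moves its spectrum into a fixed ball. Since $\Delta_{j,i}\asymp\Delta_{j,l}$, estimates \eqref{eq:Y} and \eqref{eq:PP} give
\[
\big\||\varphi_i^*m_j|^2\circ S_i\big\|_\fA^r\lesssim\Delta_{j,i}^{1-r}\sum_{l\in i^*}\|h_{j,l}\|_{1,r}^{2r}\lesssim\sum_{l\in i^*}(A_{j,l}B_{l,j})^r .
\]
By \eqref{eq:diag}, the sum of these functions over $\varrho(j,i)>R$ tends to zero in $\fA$, uniformly in $i$. In particular, (T) is equivalent to $\inf_\cO G>0$. By \eqref{eq:near}, the family $((\varphi_i^*)^2G)\circ S_i$ is almost smooth.

Suppose $\inf_\cO G>0$. By Lemma \ref{lem:wiener}, both $m=G$ and $m=1/G$ satisfy $\sup_i\|(\varphi_im)\circ S_i\|_\fA<\infty$. For such $m$, the operator $m(D)f=\sum_i\Fi(\varphi_im)*f_i$ is bounded on $\cD$, by \eqref{eq:Y} and \eqref{eq:PP}. The map $m\mapsto m(D)$ is multiplicative, so $G(D)$ is invertible. By \eqref{eq:comp}, $G(D)=\cB_\gamma\cA_{\gamma^\dagger}$, while the frame operator is $\cB_\gamma E\cA_{\gamma^\dagger}$. Lemma \ref{lem:quad} completes the proof.
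\end{proof}

\section{Simplified criteria}\label{sec:simple}

For prototypes with smooth Fourier transform, the amalgam norms can be bounded by the integrals in \eqref{eq:M}. This connects our hypotheses with the known ones.

\begin{lem}\label{lem:int}
Let $\gamma$ be any family in $L^1$ with $\widehat{\gamma_j}\in C^N$, and let $P=T_j^{-1}T_i$. Then
\[
\|h_{j,i}\|_1\lesssim(1+\|P\|)^NI_{j,i}(\gamma),\qquad
\|h_{j,i}\|_{\infty,r}\lesssim\Delta_{j,i}^{1-1/r}(1+\|P\|)^{N+d/r}I_{j,i}(\gamma).
\]
In particular, $A_{j,i}(\gamma)^\tau\lesssim M_{j,i}(\gamma)$. The constants do not depend on $\gamma$.
\end{lem}

\begin{proof}
Substitute $S_j^{-1}S_i\zeta$ for the variable in the Fourier integral of $h_{j,i}$, and integrate by parts. This gives
\[
|h_{j,i}(x)|\lesssim\Delta_{j,i}(1+\|P\|)^NI_{j,i}(\gamma)\,(1+|P^Tx|)^{-N},
\]
and the first bound follows. Let $s_1,\dots,s_d$ be the singular values of $P$. For $t\ge1$, the number of unit cubes that meet $\{|P^Tx|\le t\}$ is
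\[
\lesssim\prod_k(1+t/s_k)\le t^d\Delta_{j,i}^{-1}(1+\|P\|)^d .
\]
Summing over dyadic $t$ and using $Nr>d$ gives the second bound.
\end{proof}

\begin{prop}\label{prop:compare}
Under Assumption \ref{ass}, the hypotheses of \cite[Corollary 6.6]{V}, \cite[Corollary 6.7]{V} and \cite[Theorem 1.1]{RVV} imply those of Theorem \ref{thm:main}{\rm(a)}, {\rm(b)} and {\rm(c)}, respectively.
\end{prop}

\begin{proof}
Both results of \cite{V} assume that $\widehat{\gamma_i}$ has no zero on $\overline{Q_i'}$, which gives (T). For the first, write
\[
(1-\chi(\xi/R))\,\widehat{\gamma_j}(\xi)=\sum_{k=1}^d\frac{(1-\chi(\xi/R))\,\xi_k}{2\pi\mathrm i|\xi|^2}\;\widehat{\partial_k\gamma_j}(\xi).
\]
The fractions are $O(1/R)$ in $C^N$. Hence $M(\gamma-\rho_R*\gamma)\lesssim R^{-\tau}\sum_kM(\partial_k\gamma)$, and Lemma \ref{lem:int} applies.

The second result assumes $\gamma_j=\alpha_j*\beta_j$, where $|\beta_j(x)|+|\nabla\beta_j(x)|\lesssim(1+|x|)^{-d/r-1}$. It also assumes that the $\tau$-th powers of the numbers
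\[
\frac{w_i}{w_j}(1+\|P\|)^NI_{j,i}(\alpha)\quad(p\ge1),\qquad
\frac{w_i}{w_j}\Delta_{j,i}^{1-1/p}(1+\|P\|)^{N+d/p}I_{j,i}(\alpha)\quad(p<1)
\]
form a Schur matrix. By Lemma \ref{lem:int}, the matrix $K_{i,j}=(w_i/w_j)\|h_{j,i}(\alpha)\|_{1,r}$ is then bounded. By \eqref{eq:Y}, $B_{i,j}(\gamma)\lesssim K_{i,j}$ and
\[
B_{i,j}(\gamma-\rho_R*\gamma)\lesssim K_{i,j}\|\beta_j-\rho_R*\beta_j\|_{\infty,r}\lesssim K_{i,j}/R .
\]

In \cite{RVV} one has $p,q\ge1$, $N=d+1$, and a single prototype and base set $Q$. With $W=\max\{w_i/w_j,w_j/w_i\}$, it is assumed that
\[
K_{i,j}=W(1+\|P^{-1}\|)^{2d+2}(1+\|P\|)^{3d+3}\int_Q(1+|S_j^{-1}S_i\zeta|)^{2d+2}\max_{|\alpha|\le N}|(\partial^\alpha\widehat\gamma)(S_j^{-1}S_i\zeta)|\,d\zeta
\]
is a Schur matrix. Put $\varrho_0=1+\|P\|+|S_j^{-1}b_i|$. Then $\varrho_0\lesssim(1+\|P\|)(1+|S_j^{-1}S_i\zeta|)$ for $\zeta\in Q$, and $\varrho(j,i)\lesssim W(1+\|P^{-1}\|)\varrho_0$. So Lemma \ref{lem:int} gives
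\[
A_{j,i}+B_{i,j}\lesssim K_{i,j}/\varrho_0,\qquad(A_{j,i}B_{i,j})^{1/2}\lesssim K_{i,j}/\varrho(j,i).
\]
Since $S_j^{-1}Q_i\subset B_{C\varrho_0}(0)$, the first estimate gives vanishing tails. The second gives \eqref{eq:diag}. Calder\'on's condition is assumed almost everywhere in \cite{RVV}. It holds everywhere on $\cO$, because $G$ is continuous by the proof of Theorem \ref{thm:main}(c).
\end{proof}

\section{Necessary conditions}\label{sec:nec}

\begin{thm}\label{thm:nec}
\leavevmode
\begin{enumerate}
\item[(a)] Let $p\le1$ and $\delta>0$. If the coefficient map is bounded for every $\delta$-sampling, then $A(\gamma)$ is bounded.
\item[(b)] Let $0<p\le\infty$. If $A(\gamma)$ is band-dominated and $\Psi_\Lambda$ is a Banach frame for one sampling $\Lambda$, then {\rm(T)} holds.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Identify $I$ with a subset of $\N$. The functions $h_{j,i}^\dagger=h_{j,i}(\gamma^\dagger)$ are continuous and vanish at infinity. For $i,j\le n$ choose a finite set $Z_{j,i}^n$, with at most one point in each cube $k+[0,1)^d$, such that
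\[
a_{j,i}^n:=\frac{w_j}{w_i}\Delta_{j,i}^{1/p-1}\|h_{j,i}^\dagger\|_{\ell^p(Z_{j,i}^n)}\ge\tfrac12\min\{A_{j,i},n\}.
\]
We will choose points $x_i^n$ and put
\[
\Lambda_j=\delta\Z^d\cup\bigcup_{n\ge j}\bigcup_{i\le n}(T_j^Tx_i^n+Z_{j,i}^n).
\]
For $\|c\|_{\ell^q}\le1$, the function
\[
f=\sum_{i\le n}c_iw_i^{-1}|\det T_i|^{1/p-1}(\Fi\varphi_i)(\cdot-x_i^n)
\]
satisfies $\|f\|_\cD\lesssim1$. Its $i$-th summand contributes to $u_j(\cA_{\gamma^\dagger}f)_j$ a term of modulus
\[
|c_i|\,(w_j/w_i)\,\Delta_{j,i}^{1/p-1}\,|h_{j,i}^\dagger(\cdot-T_j^Tx_i^n)|.
\]

Choose the $x_i^n$ successively in $n$, far from each other and from the earlier points. In this way we achieve two things. First, for each $j$ the sets $T_j^Tx_i^n+Z_{j,i}^n$ have mutual distance greater than $\sqrt d$, so $\Lambda$ is a $\delta$-sampling. Second, on these sets with $i,j\le n$, the summands of $f$ with index different from $i$ contribute at most $1$ in total to the coefficient norm. Boundedness of the coefficient map for this one $\Lambda$ now gives $\sup_n\tn{a^n}<\infty$. By monotone convergence, $\tn A<\infty$.

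(b) By \eqref{eq:factor}, $\|f\|_\cD\lesssim\|\cA_{\gamma^\dagger}f\|_X$. Fix $\xi\in Q_i$ and $0\ne g\in\Fi C_c^\infty(\R^d)$, and let $f=e_\xi\,g(\cdot/t)$. For large $t$ the spectrum of $f$ lies in $Q_i$. Then $\|f\|_\cD\asymp w_i\|f\|_p$, and $\varphi_l(D)f=0$ for $l\notin i^*$. By \eqref{eq:block}, the components of $\cA_{\gamma^\dagger}f$ with $\varrho(j,i)>R$ have total norm $\lesssim\tn{A1_{\varrho>cR}}\|f\|_\cD$ for a fixed $c>0$.

For each of the finitely many other $j$ we claim that, as $t\to\infty$,
\[
\|\gamma_j^\dagger*U_jf-\overline{m_j(\xi)}\,U_jf\|_{\infty,p}=o(\|U_jf\|_p).
\]
The spectrum of $U_jf$ shrinks to $S_j^{-1}\xi$, so we may replace $\gamma_j^\dagger$ by $\rho_{R'}*\gamma_j^\dagger$, which has finite norm $\|\cdot\|_{1,r}$. For a compactly supported kernel the corresponding statement follows from the mean value theorem. The general case follows by truncation, using \eqref{eq:Y} and \eqref{eq:PP}. Letting $t\to\infty$, we obtain
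\[
1\lesssim\tn{A1_{\varrho>cR}}+\big\|\big((w_j/w_i)\,m_j(\xi)\big)_{j:\,\varrho(j,i)\le R}\big\|_{\ell^q},
\]
with a constant independent of $R,i,\xi$. For large $R$ this is (T).
\end{proof}

\section{A smooth prototype for which no sampling density suffices}\label{sec:counter}

In this section $d=2$, $I=\Z^2$, $T_j=\id$, $b_j=j$ and $Q=(-1,1)^2$. Thus $\cD$ is a weighted modulation space, and $\Psi_\delta=(e_j\gamma(\cdot-\lambda))_{j\in\Z^2,\lambda\in\delta\Z^2}$ is a Gabor system.

\begin{thm}\label{thm:counter}
There are a $\cQ$-moderate weight with $1\le w_j\le1+|j|$ and a function $\gamma\in C_c^\infty(\R^2)$ with $\widehat\gamma>0$ on $\overline Q$ such that the following hold for all $0<p,q\le\infty$, all $N$ and all $\delta>0$.
\begin{enumerate}
\item[(a)] $M(\gamma)$ is a Schur matrix, so the coefficient map of $\Psi_\delta$ is bounded on $\cD(\cQ,L^p,\ell_w^q)$. But this map is not bounded below.
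\item[(b)] For the weight $1/w$, the matrix $B(\gamma)$ and the synthesis map of $\Psi_\delta$ are bounded. But this map is not onto $\cD(\cQ,L^p,\ell^q_{1/w})$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: The weight.} For $n\ge2$, let $D_n$ consist of the differences $x_b-x_a$, $1\le a<b\le n$, of the points $x_a=(2^a,4^a)$. Their slopes $2^a+2^b$ are distinct. So there is $c_n\in[\frac12,1)$ that bounds the cosine of the angle between any two of them. Let $H_n=n\max_{e\in D_n}|e|$, and choose integers $E_n$ successively such that
\[
E_n\ge H_n^2,\qquad(1-c_n)E_n\ge n,\qquad E_n\ge2E_mH_m\quad(m<n).
\]
Put $\varepsilon_n=E_n^{-3}$ and $F_n=E_n^4D_n$, and let $F$ be the union of the disjoint sets $F_n$. For $k\in F_n$ define $a_k=e^{-\varepsilon_n|k|}$, $\beta_k=e^{-n}$ and
\[
\omega_k(y)=\varepsilon_n\max\Big\{0,\ \min\Big\{-\frac{y\cdot k}{|k|},\ \frac{3n|k|-|y|}2\Big\}\Big\}.
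\]
Then $a_k\le\beta_k$, and $\sum_k\beta_k^\tau<\infty$ for every $\tau>0$. The function $\omega_k$ vanishes for $|y|\ge3n|k|$ and takes values in $[0,E_nH_n]$. Moreover,
\begin{equation}\label{eq:omega}
\omega_k(-lk)=l\varepsilon_n|k|\quad(0\le l\le n),\qquad
\omega_k(y)-\omega_k(y+z)\le\varepsilon_n\max\{z\cdot k/|k|,\ |z|/2\}.
\end{equation}
In particular, $|\omega_k(y)-\omega_k(y+z)|\le(\varepsilon_n|z|)^{1/3}(E_nH_n)^{2/3}\le|z|^{1/3}$.

For $k'\in F_m$ with $k'\ne k$ we have $\omega_k(y)-\omega_k(y+k')\le c_m\varepsilon_m|k'|$. For $m=n$ this follows from \eqref{eq:omega}, for $m<n$ from $\varepsilon_n\le\varepsilon_m/2$, and for $m>n$ from $E_nH_n\le E_m/2\le\varepsilon_m|k'|/2$. Therefore
\begin{equation}\label{eq:step}
a_{k'}\sup_ye^{\omega_k(y)-\omega_k(y+k')}\le\begin{cases}\beta_{k'},&k'\ne k,\\1,&k'=k.\end{cases}
\end{equation}
Choose $y_k\in\Z^2$ such that the balls $B_{4n|k|}(y_k)$, $k\in F_n$, $n\ge2$, are pairwise disjoint and each avoids the ball of radius $e^{E_nH_n}$ about $0$. Put $w_j=\exp(\max_k\omega_k(j-y_k))$. Then $1\le w_j\le1+|j|$ and $w_j/w_i\le\exp(|i-j|^{1/3})$.

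\emph{Step 2: A Schur estimate.} For finite $S\subset F$ write $k_S=\sum_{k\in S}k$, $a_S=\prod_{k\in S}a_k$ and $\beta_S=\prod_{k\in S}\beta_k$. If $w_j>1$, let $k(j)$ be the unique $k$ with $\omega_k(j-y_k)>0$. Otherwise let $k(j)$ be a symbol outside $F$. Telescoping \eqref{eq:step} gives
\[
a_S\,w_j/w_{j+k_S}\le\beta_{S\setminus\{k(j)\}}.
\]
Let $0<\tau\le1$ and $C_\tau=\prod_k(1+\beta_k^\tau)$. For fixed $j$, the $\tau$-th powers of the right side sum over $S$ to at most $2C_\tau$.

Now fix $i$ and sum over the pairs $(j,S)$ with $j+k_S=i$. The pairs with $k(j)\notin S$ contribute at most $C_\tau$. If $k=k(j)\in S$ and $S'=S\setminus\{k\}$, then $i-k_{S'}=j+k$ lies in the ball around $y_k$ chosen above. So $S'$ determines $k$, and these pairs also contribute at most $C_\tau$. Composing with the convolution matrix $\exp(|i-j|^{1/3}-c|i-j|^{1/2})$, we conclude that for every $c>0$
\begin{equation}\label{eq:K}
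K_{j,i}=\frac{w_j}{w_i}\sum_Sa_S\,e^{-c|i-j-k_S|^{1/2}}\quad\text{satisfies:}\quad(K_{j,i}^\tau)\text{ is a Schur matrix for all }\tau\in(0,1].
\end{equation}

\emph{Step 3: The prototype.} Take $\phi\in C_c^\infty(\R^2)$ with $\widehat\phi\ge0$, $\widehat\phi>0$ on $\overline Q$, and $|\partial^\alpha\widehat\phi(\xi)|\le C_\alpha\exp(-c_\alpha|\xi|^{1/2})$ for all $\alpha$. The autocorrelation of a nonnegative Gevrey bump of order $2$ with small support will do. Define
\[
\gamma=\phi\prod_{k\in F}(1+a_ke_k)=\phi\sum_Sa_Se_{k_S}.
\]
For $k\in F_n$ and $t=\varepsilon_n|k|\ge E_n\ge n$ we have $a_k=e^{-t}$ and $|k|\le t^4$. Hence $\sum_ka_k|k|^m<\infty$ for all $m$, and $\gamma\in C_c^\infty$. Also $\widehat\gamma=\sum_Sa_S\widehat\phi(\cdot-k_S)\ge\widehat\phi$, and $(w_j/w_i)I_{j,i}(\gamma)\lesssim K_{j,i}$ for a suitable $c$. All boundedness assertions now follow from \eqref{eq:K} and Lemmas \ref{lem:int} and \ref{lem:bdd}.

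\emph{Step 4: No lower bound.} We may take the partition of unity such that $\varphi_j=1$ near $j$. Let $g\ne0$, with $\widehat g\in C_c^\infty$ supported very close to $0$. For a finitely supported sequence $v$, put $f_v=\sum_iv_ie_ig$. Then $\|f_v\|_\cD=\|g\|_p\|wv\|_{\ell^q}$.

Fix $\delta$. Two of the $n$ points $\delta E_n^4x_a$ have distance $O(n^{-1/2})$ modulo $\Z^2$. So there is $k\in F_n$ with
\begin{equation}\label{eq:recur}
|e_k(\lambda)-1|\lesssim_\delta n^{-1/2}|\lambda|\qquad(\lambda\in\delta\Z^2).
\end{equation}
Let $\gamma'$ be defined like $\gamma$, but without the factor $1+a_ke_k$. By Plancherel's theorem and integration by parts, for each $m$ there is $c>0$ such that
\[
|\langle e_ig,\phi(\cdot-\lambda)\rangle|\lesssim(1+|\lambda|)^{-m}e^{-c|i|^{1/2}}.
\]
Hence $w_j|\langle f_v,\gamma'_{j,\lambda}\rangle|\lesssim(1+|\lambda|)^{-m}\sum_iK_{j,i}w_i|v_i|$. Taking $m$ large, we get, uniformly in $k$,
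\begin{equation}\label{eq:wcoef}
\big\|\big((1+|\lambda|)\langle f_v,\gamma'_{j,\lambda}\rangle\big)\big\|_\cC\lesssim_\delta\|wv\|_{\ell^q}.
\end{equation}

Let $v$ take the value $(-a_k)^l\min\{l,n-l\}$ at $y_k-lk$ for $0\le l\le n$, and be zero elsewhere. Let $v'_i=a_kv_{i+k}$, so that $f_{v'}=a_ke_{-k}f_v$. By \eqref{eq:omega}, $w_{y_k-lk}=a_k^{-l}$. Consequently
\[
\|wv\|_{\ell^q}=\|wv'\|_{\ell^q}\asymp n^{1+1/q},\qquad\|w(v+v')\|_{\ell^q}\le n^{1/q}.
\]
The factorization $\gamma=\gamma'\cdot(1+a_ke_k)$ gives
\[
\langle f_v,\gamma_{j,\lambda}\rangle=\langle f_{v+v'},\gamma'_{j,\lambda}\rangle+(e_k(\lambda)-1)\langle f_{v'},\gamma'_{j,\lambda}\rangle .
\]
By \eqref{eq:recur} and \eqref{eq:wcoef},
\begin{equation}\label{eq:fail}
\|(\langle f_v,\gamma_{j,\lambda}\rangle)\|_\cC\lesssim_\delta n^{-1/2}\|wv\|_{\ell^q}.
\end{equation}
Letting $n\to\infty$ proves (a).

Suppose that the synthesis map in (b) were onto. By the open mapping theorem, every $f_z$ would then have coefficients of norm $\lesssim\|z/w\|_{\ell^q}$. Pair $f_z$ with $f_v$, and use H\"older's inequality and \eqref{eq:fail} for the exponents $p',q'$. This gives
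\[
\Big|\sum_iz_i\overline{v_i}\Big|\lesssim n^{-1/2}\|z/w\|_{\ell^q}\|wv\|_{\ell^{q'}}
\]
for all finitely supported $z$, which is false for large $n$.
\end{proof}

\section{Slightly perturbed sampling densities}\label{sec:pert}

The counterexample rests on an exact resonance between many channels. We now show that small changes of the individual steps destroy all such resonances.

\begin{thm}\label{thm:pert}
Assume {\rm(T)} and one of the following:
\begin{enumerate}
\item[(i)] $1<p,q<\infty$, and $A(\gamma)$ is bounded;
\item[(ii)] $0<p,q\le\infty$, $\widehat{\gamma_j}\in C^N$, and $M(\gamma)$ is a Schur matrix.
\end{enumerate}
Then there is $\ell\geq1$ such that for every $0<\delta\le1/\ell$ one can choose steps $\delta_j\in[\delta/(1+\ell\delta),\delta]$ for which $\Lambda_j=\delta_j\Z^d$ gives a Banach frame for $\cD$. If {\rm(i)} holds with $B(\gamma)$ in place of $A(\gamma)$, one can choose such steps to obtain an atomic decomposition.
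\end{thm}

We need two selection principles, one for each case.

\begin{lem}\label{lem:schur}
Let $K\ge0$ be bounded on $\ell^q$, where $1<q<\infty$. There is a strictly positive $x\in\ell^q$ such that every matrix $0\le K'\le K$ with $K'x\le\varepsilon Kx$ has norm $\|K'\|\le(2\varepsilon)^{1/q'}\|K\|$.
\end{lem}

\begin{proof}
We may assume $\|K\|=1$. The map $\Phi(x)=(K^T(Kx)^{q-1})^{1/(q-1)}$ is monotone, and $\|\Phi(x)\|_q\le\|x\|_q$. Start from a strictly positive $x^{(0)}\in\ell^q$ and iterate $x\mapsto x^{(0)}+\Phi(x)/2$. The iterates increase to some $x\in\ell^q$ with $\Phi(x)\le2x$. For $c\ge0$, H\"older's inequality gives
\[
\sum_j(K'c)_j^q\le\sum_j(K'x)_j^{q-1}\sum_iK'_{j,i}x_i^{1-q}c_i^q\le\varepsilon^{q-1}\sum_i\Phi(x)_i^{q-1}x_i^{1-q}c_i^q\le(2\varepsilon)^{q-1}\|c\|_q^q .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:round}
For $j\in I$, let $G_j\subset\R$ be compact and carry a probability measure, and let $v_{j,i}:G_j\to[0,\infty)$ be continuous for $i\in I$. Suppose that $\sum_iv_{j,i}\le\eta$ on $G_j$ for all $j$, and $\sum_j\E v_{j,i}\le\eta$ for all $i$. Then there are $\kappa_j\in G_j$ with $\sum_jv_{j,i}(\kappa_j)\le3\eta$ for all $i$.
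\end{lem}

\begin{proof}
By compactness of $\prod_jG_j$, we may assume that $I$ is finite. Write each mean vector $\E v_{j,\cdot}$ as a finite convex combination $\sum_\kappa x_{j,\kappa}v_{j,\cdot}(\kappa)$. Call $x_{j,\kappa}$ \emph{free} if $0<x_{j,\kappa}<1$, and suppose there are $n>0$ free coefficients. At most $n/2$ indices $j$ have a free coefficient. Call $i$ \emph{heavy} if the sum of $v_{j,i}(\kappa)$ over the free pairs $(j,\kappa)$ exceeds $2\eta$. Fewer than $n/2$ indices are heavy.

Hence there is a nonzero variation of the free coefficients that preserves every sum $\sum_\kappa x_{j,\kappa}$, and preserves $s_i=\sum_{j,\kappa}x_{j,\kappa}v_{j,i}(\kappa)$ for every heavy $i$. Follow it until a coefficient reaches $0$ or $1$, and repeat. In the end all coefficients are $0$ or $1$. Each $s_i$ stays constant while $i$ is heavy, and afterwards changes by at most $2\eta$ in total.
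\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pert}]
\emph{Step 1: The aliasing error.} Let $\theta$ be given by Lemma \ref{lem:dual}, for $\gamma^\dagger$ in the case of Banach frames and for $\gamma$ in the case of atomic decompositions. Let its spectra lie in $B_{R_0}(0)$, where $R_0\ge1$. Choose $\widehat\rho\in C_c^\infty(B_{2R_0}(0))$ equal to $1$ on $B_{R_0}(0)$. For $\kappa\ge4R_0$ put
\[
\comb_\kappa=\kappa^{-d}\sum_{k\in\Z^d}\dirac_{k/\kappa},\qquad\nu_\kappa=\rho\cdot(\comb_\kappa-dx),\qquad\text{so that}\quad\widehat{\nu_\kappa}=\sum_{m\in\Z^d\setminus\{0\}}\widehat\rho(\cdot-\kappa m).
\]
The mass of $|\nu_\kappa|$ on $n+[0,1)^d$ decays rapidly in $n$, uniformly in $\kappa$. Choose $\kappa'\in[4R_0,8R_0]$ with $\kappa/\kappa'\in\N$. Then $\comb_\kappa-dx$ is even and invariant under $\Z^d/\kappa'$.

Let $F$ be bounded and continuous, and let $H=\rho*((\comb_\kappa-dx)F)$. The invariance shows that $H=\nu_\kappa*F$ on $\Z^d/\kappa'$. The spectrum of $H$ lies in $B_{2R_0}(0)$, so Poisson's formula gives
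\[
\theta_j*((\comb_\kappa-dx)F)=\theta_j*H=\theta_j*(\comb_{\kappa'}H)=\theta_j*(\comb_{\kappa'}\cdot(\nu_\kappa*F)).
\]
If the spectrum of $F$ lies in $B_{R_0}(0)$, then $F=\rho*(\comb_{\kappa'}F)$, and the invariance gives $(\comb_\kappa-dx)F=\nu_\kappa*(\comb_{\kappa'}F)$.

Now let $\delta_j=1/\kappa_j$, and write $\nu*\gamma=(\nu_{\kappa_j}*\gamma_j)_j$. Let $E$ and $E'$ be the quadrature operators of the lattices $\Z^d/\kappa_j$ and $\Z^d/\kappa_j'$. We have shown that
\[
\cB_\theta(E-\id)\cA_{\gamma^\dagger}=\cB_\theta E'\cA_{\nu*\gamma^\dagger},\qquad
\cB_\gamma(E-\id)\cA_\theta=\cB_{\nu*\gamma}E'\cA_\theta .
\]
By Lemma \ref{lem:bdd} and the proof of Theorem \ref{thm:main}, it suffices to make $\tn{A(\nu*\gamma^\dagger)}$, respectively $\tn{B(\nu*\gamma)}$, smaller than a fixed constant.

\emph{Step 2: Averaging.} Let $L=1/\delta\ge\ell\ge4R_0$, and let $\kappa$ be uniformly distributed on $[L,L+\ell]$. Let $Z_\kappa=\bigcup_{m\ne0}B_{2R_0}(\kappa m)$. Then $|\partial^\alpha\widehat{\nu_\kappa}|\lesssim1_{Z_\kappa}$ for $|\alpha|\le N$. We claim that
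\begin{equation}\label{eq:prob}
\mathbb P(\xi\in Z_\kappa)\lesssim1/\ell\qquad\text{uniformly in $\xi$ and }L.
\end{equation}
If $\xi\in Z_\kappa$, then $\big||\xi_k|-\kappa n\big|\le2R_0\le\kappa/2$ for some coordinate $k$ and some integer $n\ge1$. This forces $|\xi_k|/(3L)\le n\le2|\xi_k|/L$. Each such $n$ confines $\kappa$ to an interval of length $4R_0/n$, and the sum of $1/n$ over this range is at most $1+\log6$. This proves \eqref{eq:prob}.

\emph{Step 3: Case {\rm(i)}.} Let $1<a<\infty$. We show that, for some $\sigma>0$,
\begin{equation}\label{eq:avg}
\E\|\nu_\kappa*h\|_{a,1}\lesssim\ell^{-\sigma}\|h\|_{a,1}.
\end{equation}
Consider $h\mapsto\nu_\kappa*h$ as a map from $L^a(dx)$ to $L^a(\mathbb P\otimes dx)$. Its norm is $O(1)$ for $a=1$ and $a=\infty$. By Plancherel's theorem and \eqref{eq:prob}, it is $O(\ell^{-1/2})$ for $a=2$. By interpolation, it is $O(\ell^{-2\sigma})$ for the given $a$ and some $\sigma>0$. If $h$ is supported in $[0,1)^d$, we also have
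\[
\|\nu_\kappa*h\|_{L^a(n+[0,1)^d)}\lesssim(1+|n|)^{-2d-2}\|h\|_a .
\]
Take the geometric mean of the two bounds and sum over $n$. This gives \eqref{eq:avg} for such $h$. The general case follows by splitting $h$ into cubes.

By \eqref{eq:Y}, $A(\nu*\gamma^\dagger)\le K:=CA(\gamma)$ for a fixed $C$ and every choice of the $\kappa_j$. Row $j$ of the left side depends only on $\kappa_j$. By \eqref{eq:avg} with $a=p'$, its mean is at most $\varepsilon$ times row $j$ of $K$, where $\varepsilon\lesssim\ell^{-\sigma}$. Let $x$ be given by Lemma \ref{lem:schur}. For each $j$ we can therefore choose $\kappa_j$ with $(A(\nu*\gamma^\dagger)x)_j\le\varepsilon(Kx)_j$. The lemma gives $\tn{A(\nu*\gamma^\dagger)}\lesssim\ell^{-\sigma/q'}$, which is small for large $\ell$. For $B$, take $a=p$ and apply the same argument to the transposed matrices on $\ell^{q'}$.

\emph{Step 4: Case {\rm(ii)}.} Let $v_{j,i}(\kappa)=M_{j,i}(\nu_\kappa*\gamma^\dagger)$, which is continuous in $\kappa$. By Leibniz's rule, \eqref{eq:prob} and Jensen's inequality, $\E v_{j,i}\lesssim\ell^{-\tau}M_{j,i}(\gamma)$. So the row and column sums of $(\E v_{j,i})$ are at most some $\varepsilon\asymp\ell^{-\tau}$. The set
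\[
G_j=\Big\{\kappa\in[L,L+\ell]:\ \sum_iv_{j,i}(\kappa)\le2\varepsilon\Big\}
\]
is compact and has probability at least $\frac12$. Apply Lemma \ref{lem:round} to the conditional measures on the $G_j$, with $\eta=2\varepsilon$. We obtain $\kappa_j$ for which all row and column sums of $M(\nu*\gamma^\dagger)$ are at most $6\varepsilon$. By Lemma \ref{lem:int}, $\tn{A(\nu*\gamma^\dagger)}\lesssim1/\ell$, which is small for large $\ell$.
\end{proof}

\section{Compactly supported wavelets in Besov spaces}\label{sec:besov}

For coverings with a group structure, the tail condition is automatic, and the necessary and sufficient conditions meet.

\begin{cor}\label{cor:group}
Let $I=\Z^n$, with a single base set $Q$ and a single prototype $\gamma$. Suppose that $j\mapsto S_j$ and $j\mapsto w_j$ are homomorphisms and that $\varphi_j=\varphi_0\circ S_j^{-1}$. Consider the following conditions:
\begin{enumerate}
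\item the functions $m_j$ have no common zero in $\cO$;
\item $(A_{0,l}(\gamma))_l\in\ell^\tau$;
\item $(B_{l,0}(\gamma))_l\in\ell^\tau$.
\end{enumerate}
Conditions {\rm(1)} and {\rm(2)} imply that $\Psi_\Lambda$ is a Banach frame for all sufficiently dense samplings. For $p\le1$ they are equivalent to this property. Conditions {\rm(1)} and {\rm(3)} give atomic decompositions, and all three give an invertible frame operator, again for all sufficiently dense samplings.
\end{cor}

\begin{proof}
The entries of $A$ and $B$, and the distance $\varrho(j,i)$, depend only on $i-j$. A nonnegative convolution kernel acts boundedly on $\ell^t(\Z^n)$ exactly if it lies in $\ell^{\min\{1,t\}}$; for necessity, test on a point mass and on large cubes. So $A$ is bounded if and only if (2) holds, and then it is band-dominated. The same applies to $B$ and (3). Since $\varphi_0^*=1$ on $Q$, the set $\overline Q$ is a compact subset of $\cO$. Hence (1) is equivalent to (T). Now apply Theorems \ref{thm:main} and \ref{thm:nec}.
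\end{proof}

This covers unweighted modulation spaces and homogeneous Besov spaces, whether isotropic, anisotropic or of dominating mixed smoothness. We make it explicit for $\dot B^s_{p,q}(\R^d)$, where $I=\Z$, $S_j=2^j\id$ and $w_j=2^{js}$. Put $\sigma_p=d(1/r-1)$.

\begin{cor}\label{cor:besov}
Let $0\ne\psi\in L^1(\R^d)$ have compact support, and let $L\ge0$ be the order of vanishing of $\widehat\psi$ at $0$. For $\gamma=\psi$ and $\cD=\dot B^s_{p,q}$, the three conditions of Corollary \ref{cor:group} are equivalent to the following, in the same order:
\begin{enumerate}
\item for every $\xi\ne0$ there is $j\in\Z$ with $\widehat\psi(2^j\xi)\ne0$;
\item $s<L$ and $\psi\in B^{\sigma_p-s}_{p',\tau}$;
\item $s>\sigma_p-L$ and $\psi\in B^s_{\tilde p,\tau}$.
\end{enumerate}
For $d=1$, the first condition always holds.
\end{cor}

\begin{proof}
With $\psi_l=\varphi_l(D)\psi$ we have $A_{0,l}=2^{l(\sigma_p-s)}\|\psi_l\|_{p',r}$ and $B_{l,0}=2^{ls}\|\psi_l\|_{\tilde p,r}$. Let $1\le a\le\infty$.

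As $l\to-\infty$, the functions $2^{-lL}\widehat\psi(2^l\cdot)\varphi_0$ converge in $C_c^\infty$ to a nonzero limit. By \eqref{eq:PP}, $\|\psi_l\|_{a,r}\asymp\|\psi_l\|_r\asymp2^{l(L-\sigma_p)}$ for large negative $l$. This gives the conditions on $L$.

For $l\ge0$ and every $m$, we have $|\psi_l(x)|\lesssim2^{-lm}(1+|x|)^{-m}$ outside a fixed cube. Hence $\|\psi_l\|_a\le\|\psi_l\|_{a,r}\lesssim\|\psi_l\|_a+2^{-lm}$. This gives the Besov conditions.

For $d=1$, the entire function $\widehat\psi$ has no zero in a punctured neighborhood of $0$.
\end{proof}

\begin{rem}
We end by comparing these conditions with the literature.

\emph{Inhomogeneous spaces.} Suppose that the low-pass prototype has compact support and the same Besov regularity as $\psi$. The same upper estimates then dominate $A$, respectively $B$, by a convolution kernel in $\ell^\tau$. So under (T), conditions (2) and (3) are also sufficient for $B^s_{p,q}$. For $p\ge1$ and $0<s<L$, condition (2) holds for every compactly supported $\psi\in L^{p'}$. In contrast, \cite[Proposition 8.3]{V} asks for $\psi\in C^1$ and for Fourier decay of order greater than $2d+2-s$.

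\emph{The Haar wavelet.} Here $d=L=1$ and $\psi\in B^{1/a}_{a,\infty}$. We obtain Banach frames for $\frac1p-1<s<1$. This is the range in which Garrig\'os, Seeger and Ullrich \cite{GSU} characterize $B^s_{p,q}$ by the twice oversampled Haar system. We obtain atomic decompositions for $\sigma_p-1<s<\min\{1,\frac1p\}$. The intersection of the two ranges is the classical range of the Haar basis. The criteria in Proposition \ref{prop:compare} do not apply to this wavelet for any $s$.

\emph{Sharpness for $p\ge1$.} If the coefficient map is bounded for one sampling, then $\psi$ is a bounded functional on $\cD$, so $\psi\in B^{-s}_{p',\infty}$. If the synthesis map is bounded, then $\psi\in\cD$. Thus only the fine index $\tau$ in the regularity conditions (2) and (3) could be improved.

\emph{Sharpness of $B$ for $p<1$.} The local exponent $1$ in the definition of $B$ cannot be lowered. Let $d=1$, $\frac12<p\le a<1$ and $1<s<1/a$, and use $\gamma_j=1_{[0,1/8]}$ on all scales of $B^s_{p,q}$. Then (T) holds, and $B$ would be band-dominated if it were defined with $\|\cdot\|_{a,p}$. But in an expansion with coefficients in $\cC$, the scales $j>J$ have total $L^p$ norm $O(2^{-Js})$, and the series converges in $L^1$ because $s>\sigma_p$. The scales $j\le J$ form a step function with $O(2^J)$ steps on $[0,1]$. Its distance in $L^p[0,1]$ from $x\mapsto x$ is $\gtrsim2^{-J}$. So a test function equal to $x$ on $[0,1]$ has no such expansion, for any sampling. This is the familiar obstruction for the Haar basis; see \cite{O}.
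\end{rem}

\end{document}
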